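\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\what}{\widehat}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmspecial}{Theorem}
\renewcommand{\thethmspecial}{\Alph{thmspecial}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\baselineskip14pt

\title[Multipliers without the SVEP]{Fourier multipliers without the single-valued extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fourier multiplier on $L^p(G)$, where $G$ is a locally compact abelian group, has the single-valued extension property when $p\le 2$ or $G$ is compact. We show that this is false in general for every $2<p<\infty$. On every infinite discrete abelian group of finite exponent and on every local field of positive characteristic we construct an $L^p$-multiplier whose symbol is continuous and arbitrarily small, but for which each point of the open unit disc is an eigenvalue. The eigenfunctions depend holomorphically on the eigenvalue and span a dense subspace. In particular a multiplier which is invertible on $L^2$ need not be injective on $L^p$. The groups $\Z^n$ and $\R^n$ are not covered.
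\end{abstract}
\maketitle

\section{Introduction and statements of the results}
Let $G$ be a locally compact abelian (LCA) group and $1\le p<\infty$. A bounded operator $T$ on $L^p(G)$ which commutes with translations is called a {\em multiplier}. It multiplies the Fourier transform by a bounded function $\what T$, its {\em symbol}. For $p\ne2$ the spectrum of $T$ may be larger than the closure of the range of $\what T$. This is the Wiener--Pitt phenomenon when $p=1$, and for other $p$ it goes back to Igari \cite{Ig} and Zafran \cite{Za}. The local spectral theory of multipliers has been studied extensively since then (see \cite{AR, LN, Ri1, Ri2}).

The extra spectrum in these classical examples does not consist of eigenvalues. When $p\le2$ or $G$ is compact, the Fourier transform of an $L^p$-function is a function, and that of an eigenfunction must live on a level set of $\what T$. For $p>2$ and noncompact $G$ this argument is not available, and three questions arise. (1) Does every multiplier on $L^p(G)$ have the single-valued extension property, the most basic property in local spectral theory? (2) Can an eigenvalue lie outside the closure of the range of the symbol? (3) Can a multiplier which is a strict contraction on $L^2(G)$ be chaotic on $L^p(G)$? As far as we know, none of these has been decided.

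On noncompact symmetric spaces and on Damek--Ricci spaces, holomorphic families of $L^p$-eigenfunctions exist for $p>2$ and produce chaos (see \cite{JW, Sa, RS}). There the symbols extend holomorphically to a tube. On an abelian group they have no such extension. We shall show that the same behaviour can nevertheless occur.

We need the following definitions. Let $T$ be a bounded operator on a complex Banach space $\mathcal B$.
\begin{enumerate}
\item[(i)] An {\em eigenvector field} of $T$ on a domain $U\subset\C$ is a holomorphic map $\Phi:U\to\mathcal B$ with $T\Phi(\lambda)=\lambda\Phi(\lambda)$ for all $\lambda\in U$.
\item[(ii)] $T$ has the {\em single-valued extension property} (SVEP) if every eigenvector field, on every domain, vanishes identically.
\item[(iii)] An operator or a semigroup is {\em chaotic} if it has a dense orbit and a dense set of periodic points.
\end{enumerate}
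Decomposability, Bishop's property $(\beta)$ and Dunford's property (C) each imply the SVEP (see \cite[Chapter 1]{LN}).

For a prime $\ell$ let $H$ be the direct sum of countably many copies of $\Z/\ell\Z$, with the discrete topology. Every infinite discrete abelian group of finite exponent, and the additive group of every local field of positive characteristic, contains such an $H$ as a closed subgroup. Let $\D$ be the open unit disc. Our main result is the following.

\begin{thmspecial}\label{thmA}
Let $2<p<\infty$ and $\eta>0$, and let $G$ be an LCA group which contains $H$ as a closed subgroup. There is a multiplier $T$ on $L^p(G)$ with the following properties.
\begin{enumerate}
\item[(i)] $\what T$ is continuous and $|\what T|\le\eta$. If $\ell=2$, then $\what T$ is real.
\item[(ii)] The values of the eigenvector fields of $T$ on $\D$ span a dense subspace of $L^p(G)$. Every $\lambda\in\D$ is an eigenvalue, and $T$ does not have the SVEP.
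\item[(iii)] If $G$ is second countable, then $zT$ is chaotic on $L^p(G)$ whenever $|z|>1$, and so is the semigroup $(e^{itT})_{t\ge0}$.
\end{enumerate}
\end{thmspecial}

Thus the answer to (1) is negative and the answers to (2) and (3) are positive. We do not decide these questions for the particular groups $\Z^n$ and $\R^n$ (see section 5). The next theorem is proved by standard arguments. It shows that the range of $p$ is sharp, and that an example as above cannot be bounded on $L^r(G)$ for any $r>p$.

\begin{thmspecial}\label{thmB}
A multiplier $T$ on $L^p(G)$, $1\le p<\infty$, has the SVEP in each of the following cases:
\begin{enumerate}
\item[(i)] $p\le2$, or $G$ is compact;
\item[(ii)] $p>2$, $\what T$ is continuous, and $T$ is bounded on $L^r(G)$ for some $r\in(p,\infty)$.
\end{enumerate}
\end{thmspecial}

The operator in Theorem \ref{thmA} is a sum $\sum_kT_k$. Each $T_k$ has a tiny symbol but behaves on $\ell^p(H)$ like a long backward shift, and it is used to correct the error in an approximate eigenvector of $T_1+\dots+T_{k-1}$. The norms of the $T_k$ do not tend to zero, so the difficulty is to bound the sum. For this we index the constituents of $T_k$ by the vertices of a tree. The constituent at a vertex spreads a function over the variables attached to its children, while the constituents below it resolve those variables into characters. The two actions cannot be efficient at the same time, and this leads to a telescoping estimate.

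Some ingredients are classical. Flat kernels were used to build multipliers with small symbol and large norm in \cite{FG}. The telescoping is akin to the martingale inequalities of \cite{Pi}, and the separation of peaks in Lemma \ref{decomp} is a finite form of the splitting of \cite{KP}. The passage from eigenvector fields to chaos through the identity theorem is the argument of \cite{GS, DSW}, used on Damek--Ricci spaces in \cite{Sa}.

Section 2 contains notation and two inequalities on finite groups. In section 3 we construct the operator and prove that it is bounded. The theorems are proved in section 4, and section 5 contains some remarks.

\section{Notation and Preliminaries}

\subsection{Generalities}
Except in the proof of Theorem \ref{thmB}, we fix $2<p<\infty$ and a prime $\ell$, and put
\[q=\frac p{p-1},\qquad s=\frac12-\frac1p=\frac1q-\frac12 .\]
The letters $C,c$ in inequalities denote positive constants which depend only on $p$ and $\ell$. The unit mass at $0$ is denoted by $\delta$.

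By a {\em variable} we mean a group $\F_\ell^d\times\F_\ell^d$, $d\ge1$. We shall realize $H$ as a direct sum of countably many variables. Let $X$ be a finite sum of them. An operator on functions on $X$ acts on $\ell^p(H)$ separately on each coset of $X$, with the same norm. Operators acting in disjoint sets of variables commute.

On a finite group we use the norms of the uniform probability measure, and on $H$ those of counting measure. Our norm inequalities on finite groups are homogeneous. They pass to larger finite sums and to $H$ by raising to the power $p$ or $q$ and summing over cosets.

Let $E_X$ be the average over $X$, and let $\Pi_\xi$ be the orthogonal projection onto a character $\xi$ of $X$. Then $\sum_\xi\Pi_\xi=I$ and $|\Pi_\xi u|\le E_X|u|$. We set
\[d_X(u)=\|u\|_p^p-\sum_\xi\|\Pi_\xi u\|_p^p .\]
This is nonnegative, because on $X$ we have $\|\what u\|_{\ell^p}\le\|\what u\|_{\ell^2}=\|u\|_2\le\|u\|_p$.

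\subsection{Chirps}
For a variable $X$ with $N$ elements, let $K_X$ be the multiplier on $X$ with symbol
\[(\xi,\xi')\mapsto N^{-s}e^{2\pi i\,\xi\cdot\xi'/\ell}.\]
For a finite sum $X$ of variables, $K_X$ is the product of the corresponding operators, and again $N=|X|$. On $X$ we have $\|K_Xu\|_2=N^{-s}\|u\|_2$, $\|u\|_p\le N^s\|u\|_2$ and $\|u\|_2\le N^s\|u\|_q$. Therefore
\begin{equation}\label{K1}
\|K_Xu\|_p\le\|u\|_2\le\|u\|_p,\qquad \|K_X^*u\|_q\le N^{-s}\|u\|_2\le\|u\|_q,
\end{equation}
and
\begin{equation}\label{K2}
\|K_X^n\|_{p\to p}\le N^{-s(n-1)}\quad(n\ge1).
\end{equation}
The kernels of $K_X$ and $K_X^{-1}$ have constant modulus on $X$, equal to $N^{-1/q}$ and $N^{-1/p}$ respectively. Hence in $\ell^p(H)$,
\begin{equation}\label{K3}
\|K_X\delta\|_p=N^{-2s},\qquad\|K_X^{-1}\delta\|_p=1 .
\end{equation}

\subsection{Two inequalities}
Put $\theta=(p-2)/2$. We fix a power $M$ of $\ell^2$ such that $M^s\ge8$ and $M^{s\theta}\ge4$. In this subsection $X_1,\dots,X_P$ are distinct variables with $|X_m|=M^m$, and $\Omega$ is a finite sum of variables which includes them.

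\begin{lemma}\label{pside}
For $f\in\ell^p(H)$,
\[\|K_\Omega f\|_p^p\le C\Big(\sum_{m=1}^P2^{-m}d_{X_m}(f)+2^{-P}\|f\|_p^p\Big).\]
\end{lemma}
\begin{proof}
First let $u$ be a function on one variable $X$. Choose $\xi$ for which $a=|\what u(\xi)|$ is largest, and put $u^\flat=\Pi_\xi u$. We average the elementary inequality
\[|z|^p\ge|w|^p+p|w|^{p-2}\Re\big(\bar w(z-w)\big)+c|z-w|^2(|z|+|w|)^{p-2}\]
with $z=u$ and $w=u^\flat$. The linear term has mean zero. Also
\[\|\what u\|_{\ell^p}^p\le a^{p-2}\|u\|_p^2\le(1-\tfrac2p)a^p+\tfrac2p\|u\|_p^p .\]
These two facts give
\begin{equation}\label{line}
E_X\big(|u-u^\flat|^2(|u|+|u^\flat|)^{p-2}\big)\le C(\|u\|_p^p-a^p)\le C\,d_X(u).
\end{equation}

By \eqref{K1} we may assume that $\Omega=X_1\oplus\dots\oplus X_P$ and that $f$ is a function on $\Omega$. We normalize $f$ so that the bracket in the statement equals $1$. Then $d_{X_m}(f)\le2^m$ and $\|f\|_p\le2^{P/p}$. Let $f^m$ be obtained by applying $\flat$ on each coset of $X_m$.

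Let $\pi_b$ be the radial retraction of $\C$ onto $\{|z|\le b\}$, and let $\chi_j=\pi_{2^j}-\pi_{2^{j-1}}$. Thus $f=\pi_1(f)+\sum_{j\ge1}\chi_j(f)$, and $\|K_\Omega\pi_1(f)\|_p\le1$. The function $\chi_j$ is $2$-Lipschitz, is bounded by $2^j$ and vanishes for $|z|\le2^{j-1}$. Take $m=m_j=\min(\lceil\theta j\rceil,P)$. By \eqref{K1} and \eqref{line},
\[\|K_\Omega(\chi_j(f)-\chi_j(f^m))\|_p\le\|\chi_j(f)-\chi_j(f^m)\|_2\le C2^{-\theta j}2^{m/2}\le C2^{-\theta j/2},\]
which is summable in $j$.

Since $\chi_j$ commutes with rotations, $\chi_j(f^m)$ is a multiple of a character on each coset of $X_m$. The operator $K_{X_m}$ multiplies the norm of any such function by $M^{-sm}$. If $\lceil\theta j\rceil\le P$, it follows that
\[\|K_\Omega\chi_j(f^{m_j})\|_p\le M^{-s\theta j}2^j\le2^{-j}.\]
The sum of $\chi_j(f^P)$ over the remaining $j$ is also a multiple of a character on each coset of $X_P$, and its modulus is at most $|f^P|$. Its image under $K_\Omega$ therefore has norm at most $M^{-sP}\|f\|_p\le1$. Altogether $\|K_\Omega f\|_p\le C$.
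\end{proof}

For $\varphi\ge0$ we define
\[\beta_\Omega(\varphi)=|\Omega|^{-s}\big\|(E_\Omega\varphi^2)^{1/2}\big\|_q .\]
This functional is monotone, homogeneous and subadditive. By \eqref{K1},
\begin{equation}\label{beta}
\|K_\Omega^*g\|_q\le\beta_\Omega(|g|)\le\|g\|_q .
\end{equation}

\begin{lemma}\label{qside}
For $0\le\varphi\in\ell^q(H)$,
\[\beta_\Omega(\varphi)^q\le C\Big(\sum_{m=1}^P2^{-m}\big(\|\varphi\|_q^q-\|E_{X_m}\varphi\|_q^q\big)+2^{-P}\|\varphi\|_q^q\Big).\]
\end{lemma}
\begin{proof}
Let $\varphi_0=\varphi$ and $\varphi_m=E_{X_m}\varphi_{m-1}$. Iterating $\varphi_{m-1}\le(\varphi_{m-1}-2\varphi_m)_++2\varphi_m$ we get
\[\varphi\le\sum_{m=1}^P2^{m-1}(\varphi_{m-1}-2\varphi_m)_++2^P\varphi_P .\]
If $\psi\ge0$ is constant in the variables $X_1,\dots,X_m$, then
\[\beta_\Omega(\psi)\le(|X_1|\cdots|X_m|)^{-s}\|\psi\|_q\le8^{-m}\|\psi\|_q .\]
By Jensen's inequality, $\|(\varphi_{m-1}-2\varphi_m)_+\|_q$ is at most $t_m=\|(\varphi-2E_{X_m}\varphi)_+\|_q$. Hence
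\[\beta_\Omega(\varphi)\le\sum_{m=1}^P4^{1-m}t_m+4^{-P}\|\varphi\|_q .\]
The inequality $(t-2)_+^q\le C(t^q-1-q(t-1))$ for $t\ge0$, applied to $t=\varphi/E_{X_m}\varphi$, shows that $t_m^q\le C(\|\varphi\|_q^q-\|E_{X_m}\varphi\|_q^q)$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Chaos}
We shall use the following criteria. For (i) see \cite{GS} and \cite[Theorem 3.1]{GP}; for (ii) see \cite{DSW} and \cite[Chapter 7]{GP}.

\begin{theorem}\label{crit}
Let $A$ be a bounded operator on a separable complex Banach space. Call a set $\Sigma\subset\C$ spanning if the eigenvectors of $A$ with eigenvalues in $\Sigma$ span a dense subspace.
\begin{enumerate}
\item[(i)] If $\{|\lambda|<1\}$, $\{|\lambda|>1\}$ and the set of roots of unity are spanning, then $A$ is chaotic.
\item[(ii)] If $\{\Re\lambda<0\}$, $\{\Re\lambda>0\}$ and $i\Q$ are spanning, then $(e^{tA})_{t\ge0}$ is chaotic.
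\end{enumerate}
\end{theorem}

\section{The operator}

\subsection{A tree of variables}
We fix an even integer $\Lambda\ge16$ so large that $\rho=M^2\Lambda^{-1/p}$ satisfies
\begin{equation}\label{rho}
M^2\rho\le1/2 .
\end{equation}
Consider the rooted tree in which every vertex has, for each $m\ge1$, exactly $(\Lambda/2)^m$ children joined to it by edges of length $m$. The {\em level} $|v|$ of a vertex is its distance from the root. For a vertex $c$ other than the root, $m(c)$ is the length of the edge from $c$ to its parent. We write $[v]$ for the set of vertices on the path from the root to $v$, including $v$ and excluding the root.

Put $w(v)=\Lambda^{-|v|}$. The {\em random descent} starts at the root and passes from $v$ to its child $c$ with probability $w(c)/w(v)$. It visits $v$ with probability $w(v)$. Its edge lengths are independent and equal $m$ with probability $2^{-m}$, so it visits the levels $1,2,\dots$ independently, each with probability $1/2$. In particular there are $\Lambda^k/2$ vertices of level $k\ge1$.

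A vertex $v$ of level $k\ge1$ is called {\em admissible} if
\begin{equation}\label{adm}
m(c)\le k-|c|+1\quad\text{for all }c\in[v].
\end{equation}
Given that the descent visits level $k$, a violation of \eqref{adm} with $k-|c|=n$ has probability at most $1/2$ if $n=0$, and at most $2^{-n-2}$ if $n\ge1$. These numbers add up to $3/4$. Hence the number $L_k$ of admissible vertices of level $k$ satisfies
\begin{equation}\label{Lk}
\Lambda^k/8\le L_k\le\Lambda^k/2 .
\end{equation}

To each vertex $c$ other than the root we attach a variable $Z_c$ with $|Z_c|=M^{m(c)}$. Let $Z_{[v]}=\bigoplus_{c\in[v]}Z_c$, and let $\Gamma_v$ be its dual group, which has $M^{|v|}$ elements. There are at most $2^{-m}\Lambda^j$ vertices $c$ with $|c|=j$ and $m(c)=m$. Therefore
\begin{equation}\label{Qk}
Q_k=\prod_{1\le|c|\le k}|Z_c|\le M^{4\Lambda^k}.
\end{equation}

For $|v|\ge1$, let $\Omega_v$ be the sum of the $Z_c$ over the children $c$ of $v$ with $m(c)\le|v|$. We define
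\begin{align*}
a_k(f)^p&=\sum_{|v|=k}w(v)\sum_{\gamma\in\Gamma_v}\|\Pi_\gamma K_{\Omega_v}f\|_p^p,\\
b_k(g)^q&=\sum_{|v|=k}w(v)\,\beta_{\Omega_v}\big(E_{Z_{[v]}}|g|\big)^q .
\end{align*}
Clearly $a_k(f)\le\|f\|_p$ and $b_k(g)\le\|g\|_q$. In fact much more is true.

\begin{proposition}\label{sum}
We have $\sum_{k\ge1}a_k(f)^p\le C\|f\|_p^p$ and $\sum_{k\ge1}b_k(g)^q\le C\|g\|_q^q$.
\end{proposition}
\begin{proof}
Let $\mathcal N(v)=\sum_{\gamma\in\Gamma_v}\|\Pi_\gamma f\|_p^p$, which equals $\|f\|_p^p$ at the root. For a child $c$ of $v$,
\[\mathcal N(v)-\mathcal N(c)=\sum_{\gamma\in\Gamma_v}d_{Z_c}(\Pi_\gamma f)\ge0 .\]
The expected total decrease of $\mathcal N$ along the random descent is at most $\|f\|_p^p$. That is,
\begin{equation}\label{tele}
\sum_v\ \sum_{c\text{ child of }v}w(c)\big(\mathcal N(v)-\mathcal N(c)\big)\le\|f\|_p^p .
\end{equation}
For $1\le m\le P=|v|$ choose a child $c_m$ of $v$ with $m(c_m)=m$, and apply Lemma \ref{pside} to $\Pi_\gamma f$ with $X_m=Z_{c_m}$ and $\Omega=\Omega_v$. We sum over $\gamma$ and average over all choices of the $c_m$. This gives
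\[w(v)\sum_\gamma\|\Pi_\gamma K_{\Omega_v}f\|_p^p\le C\sum_{c\text{ child of }v}w(c)\big(\mathcal N(v)-\mathcal N(c)\big)+Cw(v)2^{-|v|}\|f\|_p^p .\]
Summing over $v$ and using \eqref{tele} we get the first assertion. The second follows in the same way from Lemma \ref{qside}, with $\mathcal N(v)=\|E_{Z_{[v]}}|g|\|_q^q$.
\end{proof}

\subsection{The operators $W_k$}
Fix $k\ge1$. A {\em pair} is an element $\sigma=(v,\gamma)$, where $v$ is admissible of level $k$ and $\gamma\in\Gamma_v$. We order the admissible vertices and each $\Gamma_v$ arbitrarily, and the pairs lexicographically. Two pairs $(v,\gamma)$ and $(v',\gamma')$ {\em clash} if $v\ne v'$ and $\gamma,\gamma'$ differ on $Z_c$ for some $c\in[v]\cap[v']$.

An {\em index} is either $(\sigma,\sigma)$ for a pair $\sigma$, or $(\sigma,\tau)$ for clashing pairs $\sigma<\tau$. The indices are also ordered lexicographically. To each index $i$ we attach a new {\em auxiliary} variable $X_i$, whose size $N_i$ will be chosen later. Let $A(\sigma)$ be the set of indices which have $\sigma$ as an entry. For $\sigma=(v,\gamma)$ we put
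\[K_\sigma=\prod_{i\in A(\sigma)}K_{X_i},\qquad Y_\sigma=K_{\Omega_v}\Pi_\gamma K_\sigma .\]
Each $Y_\sigma$ is a contraction on $\ell^p$. Finally we define
\begin{equation}\label{Wk}
Y_v=\sum_{\gamma\in\Gamma_v}Y_{(v,\gamma)},\qquad W_k=\Lambda^{-k}\sum_{\substack{|v|=k\\ v\text{ admissible}}}Y_v .
\end{equation}

Let $X_0$ be a finite sum of variables which includes all $Z_c$ with $|c|\le2k$ and none of the $X_i$. Put $X=X_0\oplus\bigoplus_iX_i$ and $X_{<i}=X_0\oplus\bigoplus_{j<i}X_j$. We say that the sizes $N_i$ are {\em adapted to $X_0$} if
\begin{equation}\label{adapted}
\sum_i\Big(N_i^{-s^2/2}+2|X_{<i}|N_i^{-s/2}\Big)\le(2M)^{-k}.
\end{equation}
This can be achieved by choosing the $N_i$ in order, and they can be taken larger than any prescribed number.

\begin{lemma}\label{decomp}
Suppose that the sizes are adapted to $X_0$, and let $f,g$ be functions on $X$. There are operators $W^{(0)},\dots,W^{(k-1)}$, depending on $f,g$ but acting only in the variables of $W_k$, such that
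\begin{equation}\label{d0}
\Big|\Big\langle\Big(W_k-\sum_nW^{(n)}\Big)f,g\Big\rangle\Big|\le2^{-k}\|f\|_p\|g\|_q,
\end{equation}
and such that for all functions $f',g'$ on $X$,
\begin{align}
|\langle W^{(n)}f',g'\rangle|&\le M^{2n+1}a_k(f')\|g'\|_q,\label{d1}\\
|\langle W^{(n)}f',g'\rangle|&\le M\rho^n\|f'\|_p\,b_k(g').\label{d2}
\end{align}
\end{lemma}
\begin{proof}
{\em Step 1: peaks.} Assume that $\|f\|_p=\|g\|_q=1$. Let $\mu_i=E_{X_{<i}}(|f|^p+|g|^q)$ and
\[P_i=\{\mu_i>N_i^{s/2}E_{X_i}\mu_i\}.\]
Membership in $P_i$ depends only on the coordinates in $X_j$, $j\ge i$. On each coset of $X_i$ the set $P_i$ has density at most $N_i^{-s/2}$. By \eqref{K1} and H\"older's inequality,
\[\|K_{X_i}(\one_{P_i}f')\|_p\le N_i^{-s^2/2}\quad\text{if }|f'|\le|f|.\]
Outside $P_i$ we have $|g|^q\le|X_{<i}|\mu_i\le|X_{<i}|N_i^{s/2}E_{X_i}\mu_i$. The right side is constant on the cosets of $X_i$, and $\mu_i$ has mean $2$. So by \eqref{K1},
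\[\|K_{X_i}^*(\one_{P_i^c}g')\|_q\le2|X_{<i}|N_i^{-s/2}\quad\text{if }|g'|\le|g|.\]

Put $I_\sigma=\bigcap_{i\in A(\sigma)}P_i^c$ and $O_\sigma=\bigcap_{i\in A(\sigma)}P_i$. For $i\in A(\sigma)$, the operator $Y_\sigma$ is the product of $K_{X_i}$ and a contraction commuting with it. Hence
\[|\langle Y_\sigma f,g\rangle-\langle\one_{O_\sigma}Y_\sigma\one_{I_\sigma}f,g\rangle|\]
is bounded by the left side of \eqref{adapted}. There are at most $\Lambda^kM^k$ pairs. Therefore \eqref{d0} will hold provided that
\begin{equation}\label{target}
\sum_nW^{(n)}=\Lambda^{-k}\sum_\sigma\one_{O_\sigma}Y_\sigma\one_{I_\sigma}.
\end{equation}
All these sets depend only on the auxiliary coordinates, which we denote collectively by $y$.

\smallskip
{\em Step 2: the decomposition.} Let $\sigma=(v,\gamma)$, $y\in I_\sigma$ and $c\in[v]$. We say that $\sigma$ is {\em last at $c$} (for this $y$) if there is no pair $\tau=(v',\gamma')$ such that
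\[v'>v,\qquad c\in[v'],\qquad\gamma'=\gamma\text{ on }Z_{[c]},\qquad y\in I_\tau .\]
Certainly $\sigma$ is last at $v$. Let $I_\sigma^n$ be the set of $y\in I_\sigma$ for which the first vertex of $[v]$ at which $\sigma$ is last has level $k-n$. The sets $I_\sigma^n$, $0\le n<k$, partition $I_\sigma$.

Suppose that $[v]$ contains a vertex $c$ of level $k-n$, and let $u$ be its parent. For $y\in O_\sigma$, let $\gamma^*(y)$ be the largest element $\gamma^*\in\Gamma_v$ with $y\in O_{(v,\gamma^*)}$. We put
\[O_\sigma^n=\{y\in O_\sigma:\ \gamma=\gamma^*(y)\text{ on }Z_{[u]}\}.\]
If there is no such $c$, then $I_\sigma^n$ is empty and we let $O_\sigma^n$ be empty. Define
\[W^{(n)}=\Lambda^{-k}\sum_\sigma\one_{O_\sigma^n}Y_\sigma\one_{I_\sigma^n}.\]

To prove \eqref{target}, take $y\in I_\sigma^n$ and $y'\in O_\sigma$ which differ only in the coordinates indexed by $A(\sigma)$. We must show that $y'\in O_\sigma^n$. If not, then $\gamma^*=\gamma^*(y')$ is larger than $\gamma$ and differs from it on $Z_{[u]}$. In particular $u$ is not the root. Since $\sigma$ is not last at $u$, there is $\tau=(v',\gamma')$ with $v'>v$, $u\in[v']$, $\gamma'=\gamma$ on $Z_{[u]}$ and $y\in I_\tau$. Then $\sigma^*=(v,\gamma^*)$ clashes with $\tau$, so $i=(\sigma^*,\tau)$ is an index. We have $y\notin P_i$ because $y\in I_\tau$, and $y'\in P_i$ because $y'\in O_{\sigma^*}$. But every index in $A(\sigma)$ has first entry at most $\sigma$, and so is smaller than $i$. Thus $y$ and $y'$ agree in all the coordinates on which $P_i$ depends. This contradiction proves \eqref{target}.

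\smallskip
{\em Step 3: the estimates.} Fix $y$ and $n$. For a given $v$, the condition $y\in O^n_{(v,\gamma)}$ determines $\gamma$ on $Z_{[u]}$. By \eqref{adm} we have $k-|u|=n+m(c)\le2n+1$. Hence
\begin{equation}\label{countO}
\#\{\gamma:\ y\in O^n_{(v,\gamma)}\}\le M^{2n+1}.
\end{equation}

Next we group the pairs $\sigma=(v,\gamma)$ with $y\in I_\sigma^n$ according to the vertex $c\in[v]$ of level $k-n$ and the restriction $\xi$ of $\gamma$ to $Z_{[c]}$. All pairs in one group are last at $c$, so they have the same vertex $v$. Therefore, for a function $\varphi$ on $X_0$, the sum of $\|\Pi_\gamma\varphi\|_p^p$ over one group is at most $\|\Pi_\xi\varphi\|_p^p$. Summing over $\xi$, and then over the at most $\Lambda^{k-n}$ vertices $c$, we get
\begin{equation}\label{countI}
\Lambda^{-k}\sum_{\sigma:\,y\in I_\sigma^n}\|\Pi_\gamma\varphi\|_p^p\le\Lambda^{-n}\|\varphi\|_p^p .
\end{equation}

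The indicator functions commute with $\Pi_\gamma$ and $K_{\Omega_v}$, the operator $\Pi_\gamma$ is a self-adjoint projection, and $K_\sigma$ is a contraction. So $|\langle\one_{O_\sigma^n}Y_\sigma\one_{I_\sigma^n}f',g'\rangle|$ is bounded by each of
\[\|\Pi_\gamma K_{\Omega_v}f'\|_p\,\|\one_{O_\sigma^n}\Pi_\gamma g'\|_q\qquad\text{and}\qquad
\|\one_{I_\sigma^n}\Pi_\gamma f'\|_p\,\|\one_{O_\sigma^n}K_{\Omega_v}^*\Pi_\gamma g'\|_q .\]
We sum over $\sigma$ with weight $\Lambda^{-k}$ and use H\"older's inequality. The first bound and \eqref{countO} give \eqref{d1}. For each fixed $y$, \eqref{beta} shows that
\[\|K_{\Omega_v}^*\Pi_\gamma g'(\cdot,y)\|_q\le\beta_{\Omega_v}\big(E_{Z_{[v]}}|g'(\cdot,y)|\big).\]
Hence the second bound, together with \eqref{countO} and \eqref{countI}, gives
\[|\langle W^{(n)}f',g'\rangle|\le\Lambda^{-n/p}M^{2n+1}\|f'\|_p\,b_k(g').\]
This is \eqref{d2}.
\end{proof}

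Two consequences follow by duality. Given $n_0\ge0$, we use \eqref{d1} for $n<n_0$ and \eqref{d2} for $n\ge n_0$ to get
\begin{equation}\label{Wf}
\|W_kf\|_p\le C\big(M^{2n_0}a_k(f)+(\rho^{n_0}+2^{-k})\|f\|_p\big).
\end{equation}
Using \eqref{d2} for all $n$ we get
\begin{equation}\label{Wg}
\|W_k^*g\|_q\le C\big(b_k(g)+2^{-k}\|g\|_q\big).
\end{equation}
In particular $\|W_k\|_{p\to p}\le C$. As explained in section 2, these inequalities remain valid on every larger sum of variables.

\subsection{Boundedness of the sum}
We take three copies of the whole construction, with disjoint sets of variables, and distinguish them by superscripts $1,2,3$. The direct sum of all the variables, over all copies and levels, is isomorphic to $H$. We define
\[T_k=W_k^1W_k^2W_k^3,\qquad S_k=T_1+\dots+T_k,\qquad S_0=0 .\]
At level $k$, the sizes in copies $1$ and $3$ are taken adapted to the sum of their own $Z_c$, $|c|\le2k$. The sizes in copy $2$ are taken adapted to the sum of its own $Z_c$, $|c|\le2k$, and the whole group $X$ of copy $1$ at level $k$.

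\begin{proposition}\label{bounded}
There is a constant $C_0$, depending only on $p$ and $\ell$, such that for every such choice of the sizes $\|S_k\|_{p\to p}\le C_0$ for all $k$. The operators $S_k$ converge strongly on $\ell^p(H)$.
\end{proposition}
\begin{proof}
We claim that
\begin{equation}\label{two}
\|W_k^1W_k^2f\|_p\le C\big(a_k^1(f)+a_k^2(f)+2^{-k}\|f\|_p\big).
\end{equation}
It suffices to prove this for $f$ on the group $X$ of copy $2$. Choose $g$ of norm one with $\langle W_k^2W_k^1f,g\rangle=\|W_k^2W_k^1f\|_p$, and apply Lemma \ref{decomp} in copy $2$ to the functions $W_k^1f$ and $g$. The resulting operators $W^{(n)}$ act only in variables of copy $2$, so they commute with all operators of copy $1$. Hence
\[\|W_k^1W_k^2f\|_p\le\sum_n\|W_k^1W^{(n)}f\|_p+C2^{-k}\|f\|_p .\]
By \eqref{d2} we have $\|W^{(n)}\|_{p\to p}\le M\rho^n$, and therefore $a_k^1(W^{(n)}f)\le M\rho^na_k^1(f)$. By \eqref{d1} we have $\|W^{(n)}f\|_p\le M^{2n+1}a_k^2(f)$. Now \eqref{Wf} for copy $1$, with $n_0=n$, gives
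\[\|W_k^1W^{(n)}f\|_p\le C(M^2\rho)^n\big(a_k^1(f)+a_k^2(f)\big)+C2^{-k}\rho^n\|f\|_p .\]
Summing over $n$ with the help of \eqref{rho} proves \eqref{two}.

By \eqref{two}, \eqref{Wg} and Proposition \ref{sum},
\[\sum_k\|W_k^1W_k^2f\|_p^p\le C\|f\|_p^p,\qquad\sum_k\|(W_k^3)^*g\|_q^q\le C\|g\|_q^q .\]
So H\"older's inequality yields
\[\Big\|\sum_{j<k\le j'}T_kf\Big\|_p\le C\Big(\sum_{k>j}\|W_k^1W_k^2f\|_p^p\Big)^{1/p}\]
for all $0\le j<j'$. Both assertions follow.
\end{proof}

\section{Proof of Theorem A and Theorem B}
Let $\nu_k$ be the smallest size of an auxiliary variable of level $k$ in the three copies. Let $H_k$ be the finite sum of the variables which occur in $T_1,\dots,T_k$, with $H_0=\{0\}$.

The auxiliary variables of level $k$, and the variables in $\Omega_v$ for $|v|=k$, will be called {\em fresh} at level $k$. None of them occurs in $H_{k-1}$. Indeed a variable $Z_c$ in such an $\Omega_v$ has $|c|>k$, and $v$ is the only parent of $c$.

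In the next two lemmas $D$ is a constant which depends only on $p$ and $\ell$. The first lemma says that $T_k$ acts like a backward shift of length $L_k$.

\begin{lemma}\label{chain}
There are convolution operators $V_0=I,V_1,\dots,V_{L_k}$ in the variables of $T_k$ such that, for $1\le n\le L_k$ and every $h$ supported in $H_{k-1}$,
\begin{gather*}
\|V_nh\|_p\le D^{\Lambda^k}\|h\|_p,\qquad \|T_kh\|_p\le D^{\Lambda^k}\nu_k^{-2s}\|h\|_p,\\
\|(T_kV_n-V_{n-1})h\|_p\le D^{\Lambda^k}\nu_k^{-2s}\|h\|_p .
\end{gather*}
\end{lemma}
\begin{proof}
We first work in one copy and write $L=L_k$. Each $Y_v$ is invertible, with
\[Y_v^{-1}=K_{\Omega_v}^{-1}\sum_{\gamma\in\Gamma_v}\Pi_\gamma K_{(v,\gamma)}^{-1}.\]
For a set $A$ of admissible vertices of level $k$ put $Y_A^{-1}=\prod_{v\in A}Y_v^{-1}$. Define
\[U_n=c_n\sum_{|A|=n}Y_A^{-1},\qquad c_n=\frac{\Lambda^{kn}(L-n)!}{L!}.\]
Since $\Lambda^{-k}c_n(L-n+1)=c_{n-1}$, we have $U_0=I$ and
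\begin{equation}\label{WU}
W_kU_n=U_{n-1}+\Lambda^{-k}c_n\sum_{|A|=n}\sum_{v\notin A}Y_vY_A^{-1}.
\end{equation}
Note also that $c_n\binom Ln=\Lambda^{kn}/n!\le\exp(\Lambda^k)$.

Let $x$ run over the $Q_k$ characters of $\bigoplus_{|c|\le k}Z_c$, and write $x_v$ for the restriction of $x$ to $Z_{[v]}$. All the operators above have the form $R=\sum_x\Pi_xR_x$, where $R_x$ is a convolution in the fresh variables. Put $[\![R]\!]=\sum_x\|R_x\delta\|_p$. If the fresh coordinates vanish on the support of $h$, then $\|Rh\|_p\le[\![R]\!]\,\|h\|_p$.

For fixed $x$, no two of the pairs $(v,x_v)$ clash. Hence the operators $K_{\Omega_v}K_{(v,x_v)}$ act in disjoint sets of variables. By \eqref{K3},
\[[\![Y_A^{-1}]\!]=Q_k,\qquad[\![Y_vY_A^{-1}]\!]\le Q_k\nu_k^{-2s}\quad(v\notin A).\]
Consequently $[\![U_n]\!]\le Q_k\exp(\Lambda^k)$ and $[\![W_k]\!]\le Q_k\nu_k^{-2s}$, and \eqref{WU} gives
\[[\![W_kU_n-U_{n-1}]\!]\le Q_k\exp(\Lambda^k)\nu_k^{-2s}.\]

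Now put $V_n=U_n^1U_n^2U_n^3$. The quantities $[\![\cdot]\!]$ multiply over the three copies. The difference $T_kV_n-V_{n-1}$ is a sum of seven products, each containing a factor $W_kU_n-U_{n-1}$ from some copy. The lemma follows from \eqref{Qk}.
\end{proof}

The second lemma says that the earlier terms are nearly nilpotent on the time scale $L_k$.

\begin{lemma}\label{nil}
Let $0<\varepsilon<1$, and suppose that $\nu_j^{-s}\le2^{-j}\varepsilon$ for all $j$. Then for $|\lambda|\le\varepsilon$,
\[\|(\lambda-S_{k-1})^{L_k}\|_{p\to p}\le\big(D\varepsilon^{1/16}\big)^{\Lambda^k}.\]
\end{lemma}
\begin{proof}
In one copy, a product of $n$ operators $Y_v$ of level $j$ has the form
\[\sum_x\Pi_x\prod_v\big(K_{\Omega_v}K_{(v,x_v)}\big)^{n_v},\qquad\sum_vn_v=n .\]
By \eqref{K2} its norm is at most $Q_j\nu_j^{-s(n-L_j)_+}$. The same bound holds for $W_j^n$, which is a combination of such products with total weight at most $1$. Therefore
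\[\|T_j^n\|_{p\to p}\le Q_j^3\,r_j^{\,n-L_j}\qquad(n\ge0)\]
for any $r_j\in[\nu_j^{-s},1]$. For $j<k$ we take $r_j=\varepsilon\max(2^{-j},2^{j-k})$, so that $\sum_{j<k}r_j\le2\varepsilon$. The multinomial theorem gives
\[\|(\lambda-S_{k-1})^{L_k}\|_{p\to p}\le(3\varepsilon)^{L_k}\prod_{j<k}Q_j^3\,(2^{k-j}/\varepsilon)^{L_j}.\]
By \eqref{Lk} and $\Lambda\ge16$ we have $L_k-\sum_{j<k}L_j\ge\Lambda^k/16$. By \eqref{Lk} and \eqref{Qk}, the factors which do not involve $\varepsilon$ have product at most $D^{\Lambda^k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
{\em Choice of the parameters.} We enlarge $D$ so that $D\ge1$ and $L_k(C_0+1)^{L_k}\le D^{\Lambda^k}$ for all $k$. This is possible independently of the auxiliary sizes. Then we fix $0<\varepsilon<1$ with
\begin{equation}\label{eps}
(2D^2)^\Lambda D^2\varepsilon^{1/16}\le1/4 .
\end{equation}
Finally we choose the auxiliary sizes level by level. They are taken adapted as in section 3, and so large that
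\begin{equation}\label{nu}
\nu_k^{-s}\le2^{-k}\varepsilon\min(\eta,1),\qquad(2D^2)^{\Lambda^{k+1}}D^{2\Lambda^k}\nu_k^{-2s}\le\omega_k:=\frac{2^{-k-1}}{|H_{k-1}|}.
\end{equation}
Let $S$ be the strong limit of the $S_k$, and put $T=S/\varepsilon$. We first treat the case $G=H$.

\smallskip
(i) The symbol of $T_k$ is continuous, is bounded by $\nu_k^{-s}$, and is real if $\ell=2$. So (i) follows from \eqref{nu}.

\smallskip
(ii) Fix $j\ge1$ and a character $\xi$ of $H_j$, and let $\varphi_\xi=\Pi_\xi\delta$. Then $\|\varphi_\xi\|_p\le1$ and $S_j\varphi_\xi=\lambda_\xi\varphi_\xi$ with $|\lambda_\xi|<\varepsilon$. For $|\lambda|\le\varepsilon$ we define functions $f_k=f_k(\lambda)$, $k\ge j$, and their errors $h_k=(S_k-\lambda)f_k$. We start with $f_j=\varphi_\xi$. For $k>j$ we write $R=\lambda-S_{k-1}$ and $L=L_k$, and with the operators of Lemma \ref{chain} we put
\[f_k=f_{k-1}-\sum_{n=1}^LV_nR^{n-1}h_{k-1}.\]
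Both $f_k$ and $h_k$ are supported in $H_k$ and are polynomials in $\lambda$. Since $S_k-\lambda=T_k-R$ and all these operators commute, the sum telescopes:
\[h_k=V_LR^Lh_{k-1}+T_kf_{k-1}-\sum_{n=1}^L(T_kV_n-V_{n-1})R^{n-1}h_{k-1}.\]
The functions $R^nh_{k-1}$ are supported in $H_{k-1}$, and $\|R\|_{p\to p}\le C_0+1$. Hence Lemmas \ref{chain} and \ref{nil} give
\begin{gather*}
\|f_k-f_{k-1}\|_p\le D^{2\Lambda^k}\|h_{k-1}\|_p,\\
\|h_k\|_p\le\big(D^2\varepsilon^{1/16}\big)^{\Lambda^k}\|h_{k-1}\|_p+D^{2\Lambda^k}\nu_k^{-2s}\big(\|h_{k-1}\|_p+\|f_{k-1}\|_p\big).
\end{gather*}
Put $t_k=(2D^2)^{\Lambda^{k+1}}\|h_k\|_p$. Using \eqref{eps}, \eqref{nu} and $\omega_k\le1/4$ we obtain
\begin{equation}\label{rec}
\|f_k-f_{k-1}\|_p\le2^{-\Lambda^k}t_{k-1},\qquad t_k\le\tfrac12t_{k-1}+\omega_k\|f_{k-1}\|_p .
\end{equation}
It follows that $t_k+\|f_k\|_p\le(1+\omega_k)(t_{k-1}+\|f_{k-1}\|_p)$, and so
\begin{equation}\label{unif}
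t_k+\|f_k\|_p\le2(t_j+1)\quad\text{for all }k\ge j .
\end{equation}
The right side is bounded for $|\lambda|\le\varepsilon$. Therefore $h_k\to0$, and by \eqref{rec} the polynomials $f_k$ converge uniformly on this disc to a function $\Phi_\xi$, holomorphic in its interior. The $S_k$ are uniformly bounded and converge strongly, so
\[(S-\lambda)\Phi_\xi(\lambda)=\lim_kh_k(\lambda)=0 .\]
Thus $z\mapsto\Phi_\xi(\varepsilon z)$ is an eigenvector field of $T$ on $\D$.

At $\lambda=\lambda_\xi$ we have $t_j=0$. Then \eqref{unif} gives $\|f_k\|_p\le2$, and \eqref{rec} gives $t_k\le2\sum_{i>j}\omega_i\le2^{-j}/|H_j|$ for all $k\ge j$. Hence $\|\Phi_\xi(\lambda_\xi)-\varphi_\xi\|_p\le2^{-j}/|H_j|$. Since $\sum_\xi\varphi_\xi=\delta$,
\[\Big\|\delta-\sum_\xi\Phi_\xi(\lambda_\xi)\Big\|_p\le2^{-j}.\]
As $j$ is arbitrary, $\delta$ lies in the closed span of the values of the eigenvector fields of $T$ on $\D$. This span is translation invariant, so it is all of $\ell^p(H)$.

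Now let $G$ be any LCA group containing $H$ as a closed subgroup. We let $T$ act separately on each coset of $H$. By Weil's formula this defines a multiplier $\widetilde T$ on $L^p(G)$. Its symbol is $\chi\mapsto\what T(\chi|_H)$, so it satisfies (i). For $\psi\in C_c(G)$ the map
\[J_\psi f=\sum_{x\in H}f(x)\psi(\cdot-x)\]
is bounded from $\ell^p(H)$ to $L^p(G)$, and $\widetilde TJ_\psi=J_\psi T$. Hence $J_\psi$ carries eigenvector fields to eigenvector fields. The closed span of their values contains $J_\psi\delta=\psi$ for every $\psi$, and so it is $L^p(G)$. From now on we write $T$ for $\widetilde T$.

In particular there is a nonzero eigenvector field $\Phi$ on $\D$, so the SVEP fails. For $\lambda\in\D$, the first nonzero Taylor coefficient of $\Phi$ at $\lambda$ is an eigenvector with eigenvalue $\lambda$.

\smallskip
(iii) Let $\Sigma\subset\D$ have an accumulation point in $\D$. Suppose that $g\in L^q(G)$ annihilates every eigenvector of $T$ with eigenvalue in $\Sigma$. For each eigenvector field $\Phi$ on $\D$, the holomorphic function $\langle\Phi(\cdot),g\rangle$ vanishes on $\Sigma$, hence on $\D$. By (ii), $g=0$. So every such $\Sigma$ is spanning for $T$. The hypotheses of Theorem \ref{crit} (i) therefore hold for $A=zT$ when $|z|>1$, and those of Theorem \ref{crit} (ii) hold for $A=iT$.
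\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Phi$ be an eigenvector field of $T$ on a domain $U$.

(i) In both cases the Fourier transform is a bounded injection of $L^p(G)$ into some $L^r(\what G)$, $2\le r\le\infty$. The transform of $\Phi(\lambda)$ vanishes almost everywhere outside $\{\what T=\lambda\}$, and these sets are disjoint for different $\lambda$. Hence for $\lambda'\ne\lambda$,
\[\|\what{\Phi(\lambda)}\|_r\le\|\what{\Phi(\lambda)}-\what{\Phi(\lambda')}\|_r .\]
Letting $\lambda'\to\lambda$ we get $\Phi(\lambda)=0$.

(ii) Fix $\chi\in\what G$. Choose $\varepsilon>0$ so that $U'=\{\lambda\in U:|\lambda-\what T(\chi)|>\varepsilon\}$ is nonempty. There is $\varphi\in L^1(G)$ with $\|\varphi\|_1\le2$, such that $\what\varphi=1$ near $\chi$ and $\what\varphi$ is supported in any prescribed neighbourhood of $\chi$ (see \cite[\S2.6]{Ru}). Consider the operator
\[T'f=(T-\what T(\chi))(\varphi*f).\]
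Its norm on $L^r(G)$ is bounded independently of the neighbourhood. Its norm on $L^2(G)$ tends to zero as the neighbourhood shrinks, because $\what T$ is continuous. By interpolation we may assume that $\|T'\|_{p\to p}<\varepsilon$.

Take $\psi\in L^1(G)$ with $\what\psi(\chi)\ne0$ and $\varphi*\psi=\psi$. Then
\[T'(\psi*\Phi(\lambda))=(\lambda-\what T(\chi))\,\psi*\Phi(\lambda).\]
So $\psi*\Phi$ vanishes on $U'$, and hence on $U$. Since $\chi$ is arbitrary, the closed ideal of all $\psi\in L^1(G)$ with $\psi*\Phi\equiv0$ has no common zero in $\what G$. By Wiener's Tauberian theorem (see \cite[\S7.2]{Ru}) this ideal is $L^1(G)$. Therefore $\Phi\equiv0$.
\end{proof}

\section{Injectivity of multipliers and the Euclidean case}
We record some consequences of Theorem \ref{thmA}, in which we take $\eta<1/2$.
\begin{enumerate}
\item[(a)] For $\eta<|\lambda|<1$ the symbol of $T-\lambda$ is continuous and bounded away from zero, so $T-\lambda$ is invertible on $L^2(G)$. It is not injective on $L^p(G)$, and its adjoint does not have dense range in $L^q(G)$.
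\item[(b)] If $\ell=2$, then $I+4T^2$ has a real continuous symbol with values in $[1,1+4\eta^2]$. It annihilates the eigenfunctions of $T$ with eigenvalues $\pm i/2$. Thus a multiplier which is positive and arbitrarily close to the identity on $L^2(G)$ can have a nontrivial kernel in $L^p(G)$.
\item[(c)] If $G$ is second countable, then $2T$ is a strict contraction on $L^2(G)$ and is chaotic on $L^p(G)$. If moreover $\ell=2$, then $(e^{itT})_{t\ge0}$ is unitary on $L^2(G)$ and chaotic on $L^p(G)$.
\end{enumerate}

The torsion of $G$ enters the construction through the projections $\Pi_\gamma$. They have norm one and add up to the identity, so nothing is lost as the paths $[v]$ become longer. A group with connected dual has no such projections. Replacing them by smooth cut-offs loses a constant factor at each vertex of a path, which our estimates cannot absorb. We therefore do not know whether every multiplier on $\ell^p(\Z^n)$ or $L^p(\R^n)$, $p>2$, has the SVEP.

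\end{document}
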